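\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\val}[1]{[\![ #1 ]\!]}
\newcommand{\Int}{\mathit{int}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lang}{\mathcal{L}_{K,\Box,B}}
\newcommand{\LangB}{\mathcal{L}_{B}}
\newcommand{\EL}{\mathsf{EL}_{K,\Box,B}}
\newcommand{\SEL}{\mathsf{SEL}_{K,\Box,B}}
\newcommand{\KD}{\mathsf{KD45}_{B}}
\newcommand{\defin}[1]{\textbf{#1}}

\title{A Short Completeness Proof for\\ Knowledge, Knowability, and Belief}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjorndahl and \"Ozg\"un \cite{BO} axiomatize a trimodal logic of knowledge,
knowability, and belief over topological subset spaces, reading belief as truth
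on a dense open set. Their completeness proof eliminates belief from the
language and then appeals to an earlier completeness theorem for the other two
modalities. We give a direct, self-contained proof that needs neither step. We
topologize the maximal consistent sets using the sets of formulas that are
\emph{closed under the knowability operator}. What an agent knows, what she
believes, and what she could come to know then determine open sets, all for the
same reason, and the truth lemma takes a few lines. The same construction gives
their completeness theorems for the weaker logics of belief, and a space with at
most three open sets handles the pure belief fragment. In each case we obtain
strong completeness.
\end{abstract}

\section{Introduction}

How much of belief can be recovered from knowledge? Stalnaker \cite{Stalnaker}
showed that, under a few plausible principles, all of it can. Bjorndahl and
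\"Ozg\"un \cite{BO} argue that those principles involve two different notions,
the \emph{known} and the \emph{knowable}, and they separate the two in a logic
called $\SEL$. Their main theorem is that this logic is sound and complete for
topological subset models, where a proposition is known if it holds at
\emph{all} epistemically possible worlds and believed if it holds at
\emph{most} of them.

Two lines of research meet in this theorem. One is the subset space semantics of
Moss and Parikh \cite{MP}, in the topological form developed by Bjorndahl
\cite{Bjorndahl}. The other is the account of belief by dense open sets due to
Baltag et al.~\cite{BBOS16,BBOS22}. The proof in \cite{BO} reflects this
history. It derives the equivalence $B\phi \leftrightarrow K\Diamond\Box\phi$,
uses it to translate belief away, and invokes the completeness theorem of
\cite{Bjorndahl} for what remains. The weaker logics of \cite{BO} admit no such
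translation, and so they are given a further canonical model of their own.

Our aim is to show that one short argument suffices. Call a set of formulas
\emph{$\Box$-closed} if it contains $\Box\phi$ whenever it contains $\phi$. The
axioms make the known formulas, the believed formulas, and the knowable formulas
into three $\Box$-closed sets. If we declare that every $\Box$-closed set
determines an open set, then all three modalities are handled by a single
textbook lemma about maximal consistent sets. We prove that lemma too, and assume
no prior modal completeness theorem. The ingredients are classical; the
contribution is an arrangement of them that makes the intermediate results
unnecessary.

The paper proceeds as follows. Section~\ref{sec:kkb} recalls the logics and their
models. Section~\ref{sec:main} contains the whole proof of the main theorem.
Section~\ref{sec:weak} turns to weaker notions of belief, and
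Section~\ref{sec:dis} compares the argument with earlier ones. The proofs for
the belief fragment and the weaker logics, which the main theorem does not use,
are collected in Appendix~\ref{app}.

\section{Knowledge, Knowability, and Belief}\label{sec:kkb}

All languages, logics, and semantics below are those of \cite{BO}. The language
$\Lang$ is given by
$$\phi ::= p \mid \lnot\phi \mid \phi\land\phi \mid K\phi \mid \Box\phi \mid B\phi,$$
with $p$ ranging over a countable set of primitive propositions. The three
modalities express knowledge, knowability, and belief, respectively. We write
$\Diamond$ for $\lnot\Box\lnot$, and $\LangB$ for the fragment whose only
modality is $B$.

\subsection{The axiom systems}

\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(K$_\star$) & $\star(\phi\imp\psi)\imp(\star\phi\imp\star\psi)$ & Distribution\\
(D$_\star$) & $\star\phi\imp\lnot{\star}\lnot\phi$ & Consistency\\
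(T$_\star$) & $\star\phi\imp\phi$ & Factivity\\
(4$_\star$) & $\star\phi\imp{\star}{\star}\phi$ & Positive introspection\\
(5$_\star$) & $\lnot{\star}\phi\imp{\star}\lnot{\star}\phi$ & Negative introspection\\
(Nec$_\star$) & from $\vdash\phi$ infer $\vdash\star\phi$ & Necessitation\\
\midrule
(KI) & $K\phi\imp\Box\phi$ & Knowledge implies knowability\\
(sPI) & $B\phi\imp KB\phi$ & Strong positive introspection\\
(KB) & $K\phi\imp B\phi$ & Knowledge implies belief\\
(RB) & $B\phi\imp B\Box\phi$ & Responsible belief\\
\midrule
(wF) & $B\phi\imp\Diamond\phi$ & Weak factivity\\
(CB) & $B(\Box\phi\lor\Box\lnot\Box\phi)$ & Confident belief\\
\bottomrule
\end{tabular}
\caption{Axiom schemes and necessitation}\label{tbl}
\end{table}

Each system includes classical propositional logic with modus ponens. In the
notation of Table~\ref{tbl}, $\mathsf{S4}_\star$ consists of (K$_\star$),
(T$_\star$), (4$_\star$), and (Nec$_\star$), and $\mathsf{S5}_\star$ adds
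(5$_\star$). We study
$$
\begin{array}{rcl}
\EL & = & \mathsf{S5}_K+\mathsf{S4}_\Box+\textrm{(KI) + (K$_B$) + (sPI) + (KB) + (RB)}\\
\SEL & = & \EL+\textrm{(wF) + (CB)}\\
\KD & = & \textrm{(K$_B$) + (D$_B$) + (4$_B$) + (5$_B$) + (Nec$_B$)},
\end{array}
$$
the last in the language $\LangB$. A modality $\star$ is \defin{normal} in a
logic if (K$_\star$) and (Nec$_\star$) are available. All three modalities are
normal in $\EL$ and its extensions above, since (Nec$_K$) and (KB) yield
(Nec$_B$).

\subsection{Topological subset models}

A \defin{topological subset model} $(X,\cT,v)$ consists of a nonempty topological
space and a valuation assigning a set $v(p)\subseteq X$ to each $p$. We write
$\Int$ and $\cl$ for interior and closure in $X$. Formulas are evaluated at
\defin{epistemic scenarios} $(x,U)$, where $x\in U\in\cT$. The Boolean clauses
are classical, and, with $\val{\phi}^U=\{y\in U : (y,U)\models\phi\}$,
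$$
\begin{array}{lcl}
(x,U)\models p & \textrm{iff} & x\in v(p)\\
(x,U)\models K\phi & \textrm{iff} & \val{\phi}^U=U\\
(x,U)\models \Box\phi & \textrm{iff} & x\in\Int(\val{\phi}^U)\\
(x,U)\models B\phi & \textrm{iff} & U\subseteq\cl(\Int(\val{\phi}^U)).
\end{array}
$$
A formula is \defin{valid} if it is true at every scenario of every model.

Say that a set $A$ is \defin{large} in an open set $O$ if
$O\subseteq\cl(\Int(A))$, so that to believe $\phi$ is for $\val{\phi}^U$ to be
large in $U$. Since $O$ is open, largeness says that every nonempty open subset
of $O$ meets $\Int(A)$. Equivalently:
\begin{equation}\label{large}
\textrm{every nonempty open subset of $O$ has a nonempty open subset contained in $A$.}
\end{equation}
Thus whether $A$ is large in $O$ depends only on $A\cap O$. Moreover, the sets
large in $O$ are closed under supersets, under $\Int$, and, by applying
(\ref{large}) twice, under binary intersections.

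\section{The Strong System Revisited}\label{sec:main}

A set of formulas is \defin{consistent} if the logic refutes no finite
conjunction of its members. A logic is \defin{strongly complete} if every
consistent set is true at some scenario. This implies ordinary completeness,
since $\{\lnot\phi\}$ is consistent whenever $\phi$ is unprovable.

\begin{theorem}\label{thm:main}
$\SEL$ is sound and strongly complete for topological subset models. In
particular, a formula of $\Lang$ is provable in $\SEL$ if and only if it is
valid.
\end{theorem}

\subsection{Soundness}

Only a few features of largeness matter here. Isolating them costs nothing and
will take care of the weaker logics as well.

\begin{lemma}\label{lem:sound}
Fix a model and an open set $U$. Let $\cF$ be a family of subsets of $U$ that
contains $U$ and is closed under binary intersections, supersets within $U$, and
$\Int$. Evaluate formulas on $U$ as above, except that $B\phi$ is true iff
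$\val{\phi}^U\in\cF$. Then every theorem of $\EL$ is true throughout $U$. This
remains so if we add any of the following schemes whose condition is met:
\begin{itemize}
\item \emph{(D$_B$)}, if $\emptyset\notin\cF$;
\item \emph{(wF)}, if every member of $\cF$ is dense in $U$;
\item \emph{(CB)}, if $\cF$ contains every open subset of $U$ that is dense in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $K$ quantifies over $U$ and $\Box$ is an interior operator fixing $U$, the
axioms of $\mathsf{S5}_K+\mathsf{S4}_\Box+\textrm{(KI)}$ are true throughout $U$,
and the rules preserve this property. The set $\val{B\phi}^U$ is either $U$ or
$\emptyset$, which gives (sPI). We get (KB) from $U\in\cF$, (K$_B$) from closure
under intersections and supersets, and (RB) from closure under $\Int$.

A failure of (D$_B$) would put
$\val{\phi}^U\cap\val{\lnot\phi}^U=\emptyset$ in $\cF$. For (wF), note that
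$\val{\Diamond\phi}^U=U\cap\cl(\val{\phi}^U)$. For (CB), put
$G=\val{\Box\phi}^U$. The extension of $\Box\phi\lor\Box\lnot\Box\phi$ is the
open set $G\cup\Int(U\setminus G)$. It is dense in $U$, because an open subset of
$U$ that misses $G$ lies in $\Int(U\setminus G)$.
\end{proof}

The subsets of $U$ that are large in $U$ satisfy the hypotheses of the lemma,
including the conditions for (wF) and (CB). Hence $\SEL$ is sound.

\subsection{Completeness}\label{sec:comp}

Fix a logic obtained from $\EL$ by adding some, all, or none of (D$_B$), (wF),
and (CB). Let $W$ be the set of its maximal consistent sets; by Lindenbaum's
lemma, every consistent set is contained in one. For a set $T$ of formulas, a
point $x\in W$, and a modality $\star$, put
$$[T]=\{y\in W : T\subseteq y\},\qquad [\phi]=[\{\phi\}],\qquad
x^\star=\{\phi : \star\phi\in x\}.$$
As usual, $[\lnot\phi]=W\setminus[\phi]$ and $[\phi\land\psi]=[\phi]\cap[\psi]$.
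We start with the familiar existence lemma \cite[Chapter 4]{BRV}.

\begin{lemma}\label{lem:exist}
If $\star$ is normal, then $\star\phi\in x$ iff $[x^\star]\subseteq[\phi]$.
\end{lemma}

\begin{proof}
The forward direction is immediate. If $[x^\star]\subseteq[\phi]$, then
$x^\star\cup\{\lnot\phi\}$ is inconsistent, so
$\vdash\chi_1\land\dots\land\chi_n\imp\phi$ for some $\chi_i\in x^\star$. By
normality, $\vdash\star\chi_1\land\dots\land\star\chi_n\imp\star\phi$, and so
$\star\phi\in x$.
\end{proof}

Recall that $T$ is \defin{$\Box$-closed} if $\phi\in T$ implies $\Box\phi\in T$.
The sets $[T]$ with $T$ $\Box$-closed form a basis for a topology on $W$, since
$[\emptyset]=W$ and $[T]\cap[T']=[T\cup T']$. The \defin{canonical model} is $W$
with this topology and the valuation $v(p)=[p]$.

\begin{lemma}\label{lem:int}
The least open neighbourhood of $x$ is $[x^\Box]$. Consequently,
$\Int[\phi]=[\Box\phi]$ and $\cl[\phi]=[\Diamond\phi]$.
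\end{lemma}

\begin{proof}
The set $x^\Box$ is $\Box$-closed by (4$_\Box$) and contained in $x$ by
(T$_\Box$), and it clearly includes every $\Box$-closed subset of $x$. This
proves the first claim. So $x\in\Int[\phi]$ iff $[x^\Box]\subseteq[\phi]$, which
by Lemma~\ref{lem:exist} means $\Box\phi\in x$. Taking complements gives the
formula for closure.
\end{proof}

Now fix $w\in W$. The worlds compatible with what is known at $w$, and those
compatible with what is believed there, are
$$U=[w^K]\qquad\textrm{and}\qquad V=[w^B].$$

\begin{lemma}\label{lem:range}
The sets $U$ and $V$ are open, $w\in U$, and $V\subseteq U$. For every $x\in U$,
$$K\phi\in x \textrm{ iff } U\subseteq[\phi],\qquad\qquad
B\phi\in x \textrm{ iff } V\subseteq[\phi].$$
\end{lemma}

\begin{proof}
The set $w^B$ is $\Box$-closed by (RB). So is $w^K$, since
$\vdash K\phi\imp KK\phi$ by (4$_K$) and $\vdash KK\phi\imp K\Box\phi$ by (KI) and
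normality. We have $w\in U$ by (T$_K$), and $V\subseteq U$ by (KB).

Let $x\in U$. By (4$_K$) and (5$_K$), whichever of $K\phi$ and $\lnot K\phi$ lies
in $w$ also lies in $w^K\subseteq x$. Hence $x^K=w^K$. Since
$\vdash B\phi\leftrightarrow KB\phi$ by (sPI) and (T$_K$), also $x^B=w^B$. Now
apply Lemma~\ref{lem:exist}.
\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
If the logic is $\SEL$, then $\val{\phi}^U=U\cap[\phi]$ for every $\phi$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. The primitive and Boolean cases are immediate, and
the case of $K$ is Lemma~\ref{lem:range}. For $\Box$, since $U$ is open,
Lemma~\ref{lem:int} gives $\Int(U\cap[\phi])=U\cap[\Box\phi]$.

For $B$, let $x\in U$. By the inductive hypothesis, $(x,U)\models B\phi$ iff
$[\phi]$ is large in $U$. By Lemma~\ref{lem:int}, this means
$U\subseteq[\Diamond\Box\phi]$.

Suppose $B\phi\in x$. By Lemma~\ref{lem:range}, every point of $U$ contains
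$B\phi$, hence $B\Box\phi$ by (RB), hence $\Diamond\Box\phi$ by (wF).

Conversely, suppose $U\subseteq[\Diamond\Box\phi]$. Then every point of $V$
contains $\lnot\Box\lnot\Box\phi$. By (CB) it also contains
$\Box\phi\lor\Box\lnot\Box\phi$, hence $\Box\phi$, hence $\phi$. Thus
$V\subseteq[\phi]$, and $B\phi\in x$ by Lemma~\ref{lem:range}.
\end{proof}

Given an $\SEL$-consistent set, extend it to some $w\in W$. By the Truth Lemma,
all its members are true at the scenario $(w,U)$. This finishes the proof of
Theorem~\ref{thm:main}.

The reduction of belief to knowledge and knowability is now a consequence of
completeness: $B\phi\leftrightarrow K\Diamond\Box\phi$ is valid by the semantic
clauses, and is therefore a theorem of $\SEL$.

\subsection{The doxastic fragment}

When belief is the only modality, very little topology is required.

\begin{theorem}\label{thm:kd}
For the language $\LangB$, the logic $\KD$ is sound and strongly complete for
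topological subset models. Spaces with at most three open sets suffice for
completeness.
\end{theorem}

\section{Weaker Notions of Belief}\label{sec:weak}

To interpret belief without (wF) or (CB), Bjorndahl and \"Ozg\"un evaluate
formulas at \defin{e-d scenarios} $(x,U,V)$, where $(x,U)$ is an epistemic
scenario and the \emph{doxastic range} $V$ is an open subset of $U$. Write
$\val{\phi}^{U,V}$ for the set of $y\in U$ such that $\phi$ is true at $(y,U,V)$.
The \defin{e-d semantics} keeps the other clauses, with $\val{\phi}^{U,V}$ in
place of $\val{\phi}^U$, and sets
$$(x,U,V)\models B\phi\quad\textrm{iff}\quad V\subseteq\val{\phi}^{U,V}.$$
A scenario is \defin{consistent} if $V\neq\emptyset$, and \defin{dense} if
$U\subseteq\cl(V)$.

Lemma~\ref{lem:range} has already supplied such a scenario, together with this
very clause for $B$. No new construction is needed for the following result.

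\begin{theorem}\label{thm:weak}
Under the e-d semantics, each of these logics is sound and strongly complete for
the indicated scenarios:
\begin{enumerate}
\item $\EL$, for all e-d scenarios;
\item $\EL+\emph{(D$_B$)}$, for the consistent ones;
\item $\EL+\emph{(wF)}$, for the dense ones.
\end{enumerate}
\end{theorem}

\subsection{Confident belief}

For (CB), one more reading of belief is introduced in \cite{BO}. In what we call
the \defin{almost-all semantics}, $B\phi$ is true at $(x,U,V)$ iff
$V\setminus\val{\phi}^{U,V}$ is nowhere dense, that is, its closure has empty
interior. The other clauses are unchanged. Again the canonical scenario of
Section~\ref{sec:comp} does the job.

\begin{theorem}\label{thm:cb}
Under the almost-all semantics, $\EL+\emph{(CB)}$ is sound and strongly complete
for all e-d scenarios, and $\SEL$ is sound and strongly complete for those with
$V=U$.
\end{theorem}

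\section{Conclusion and Discussion}\label{sec:dis}

The soundness and completeness statements above are due to Bjorndahl and
\"Ozg\"un, apart from the strong form of completeness and the bound in
Theorem~\ref{thm:kd}. Our comparisons refer to the 2016 version of \cite{BO}.

The saving comes from the choice of topology. The canonical topologies of
\cite{Bjorndahl,BO} are built from the sets $[\Box\psi]$, in the manner of Aiello,
van Benthem, and Bezhanishvili \cite{ABB}; Sedl\'ar \cite{Sedlar} has recently
used such a basis for an intuitionistic evidence logic. With that choice, the
knowledge classes and belief ranges must be built into the basis separately. In
\cite{BO}, the $\Box$ case of the truth lemma then calls for a syntactic argument
for each kind of basic set. Admitting all $\Box$-closed sets makes both ranges
open from the start and gives each point a least neighbourhood, so this case
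becomes an instance of Lemma~\ref{lem:exist}. We also need no belief-free
completeness theorem, no second axiomatization, and no translation of formulas.

The space itself is well known. By Lemma~\ref{lem:int}, it carries the Alexandroff
topology of the canonical $\mathsf{S4}$ preorder (see \cite{ABB,vBB}), and
$\Box$-closed theories correspond to the open filters of interior algebras.
Fixing $w$ so that $K$ becomes a universal modality is also standard; see Goranko
and Passy \cite{GP}. The closest alternative route is to prove relational
completeness first and then transfer it to the intended models. Baltag et
al.~\cite{BBOS22} take this route for topological evidence logics, as do
Bjorndahl and \"Ozg\"un \cite{BO19} for a related logic with a doxastic range.
Here the canonical model is already a model of the intended kind, and no transfer
is needed.

Three further debts to \cite{BO} should be recorded. The two halves of the $B$
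case in Lemma~\ref{lem:truth} use the axioms in the same way as their derivation
of $B\phi\leftrightarrow K\Diamond\Box\phi$. The model used for
Theorem~\ref{thm:kd} is a topological form of their \emph{pins}, obtained here
without decomposing relational frames. Finally, they also observe that the large
sets form a filter, and relate largeness to nowhere density; we reprove what we
use.

\begin{thebibliography}{10}

\bibitem{ABB}
Aiello, M., van Benthem, J., and Bezhanishvili, G. (2003) Reasoning about space:
the modal way. \emph{Journal of Logic and Computation}, \textbf{13}, 889--920.

\bibitem{BBOS16}
Baltag, A., Bezhanishvili, N., \"Ozg\"un, A., and Smets, S. (2016) Justified
belief and the topology of evidence. \emph{Proc.\ of WoLLIC 2016}, pp.~83--103,
Springer.

\bibitem{BBOS22}
Baltag, A., Bezhanishvili, N., \"Ozg\"un, A., and Smets, S. (2022) Justified
belief, knowledge, and the topology of evidence. \emph{Synthese}, \textbf{200},
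article 512.

\bibitem{Bjorndahl}
Bjorndahl, A. Topological subset space models for public announcements.
arXiv:1302.4009.

\bibitem{BO}
Bjorndahl, A. and \"Ozg\"un, A. (2016) Logic and topology for knowledge,
knowability, and belief. arXiv:1612.02055. Journal version: \emph{Review of
Symbolic Logic}, \textbf{13} (2020), 748--775.

\bibitem{BO19}
Bjorndahl, A. and \"Ozg\"un, A. (2019) Uncertainty about evidence.
arXiv:1907.09098.

\bibitem{BRV}
Blackburn, P., de Rijke, M., and Venema, Y. (2001) \emph{Modal Logic}. Cambridge
University Press.

\bibitem{GP}
Goranko, V. and Passy, S. (1992) Using the universal modality: gains and
questions. \emph{Journal of Logic and Computation}, \textbf{2}, 5--30.

\bibitem{MP}
Moss, L.~S. and Parikh, R. (1992) Topological reasoning and the logic of
knowledge. \emph{Proc.\ of the 4th TARK}, pp.~95--105, Morgan Kaufmann.

\bibitem{Sedlar}
Sedl\'ar, I. (2026) Non-classical topological evidence logic. arXiv:2606.31888.

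\bibitem{Stalnaker}
Stalnaker, R. (2006) On logics of knowledge and belief. \emph{Philosophical
Studies}, \textbf{128}, 169--199.

\bibitem{vBB}
van Benthem, J. and Bezhanishvili, G. (2007) Modal logics of space.
\emph{Handbook of Spatial Logics}, pp.~217--298, Springer.

\end{thebibliography}

\appendix

\section{Proofs}\label{app}

\subsection{$\KD$ and the doxastic fragment}

\begin{proof}[Proof of Theorem~\ref{thm:kd}]
For soundness, note that $\emptyset$ is not large in a nonempty $U$, so
Lemma~\ref{lem:sound} gives (K$_B$) and (D$_B$). Since $U$ is large in itself and
$\val{B\phi}^U$ is $U$ or $\emptyset$, we also get (Nec$_B$), (4$_B$), and (5$_B$).

For completeness, use the notation of Section~\ref{sec:comp} for the maximal
$\KD$-consistent subsets of $\LangB$. Lemma~\ref{lem:exist} still holds, since its
proof uses only normality. Extend a given consistent set to a maximal one $w$,
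and put $V=[w^B]$. If $V$ were empty, Lemma~\ref{lem:exist} would put both $Bp$
and $B\lnot p$ in $w$, contradicting (D$_B$).

Give $X=V\cup\{w\}$ the topology $\{\emptyset,V,X\}$ and the valuation
$v(p)=X\cap[p]$. By (4$_B$) and (5$_B$), every $x\in X$ has $x^B=w^B$. Hence
$B\phi\in x$ iff $V\subseteq[\phi]$. On the other hand, $V$ is the least nonempty
open set, so by (\ref{large}) a set is large in $X$ iff it contains $V$.
Induction now gives $\val{\phi}^X=X\cap[\phi]$ for all $\phi\in\LangB$. Thus every
member of $w$ is true at $(w,X)$.
\end{proof}

\subsection{Consistent belief and weak factivity}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For soundness, apply Lemma~\ref{lem:sound} to
$\cF=\{A : V\subseteq A\subseteq U\}$, which is closed under $\Int$ because $V$ is
open. It omits $\emptyset$ if the scenario is consistent, and its members are
dense in $U$ if the scenario is dense.

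For completeness, extend a given consistent set to a point $w$ of the canonical
model of the logic in question, and take $U$ and $V$ as in Lemma~\ref{lem:range}.
Then $(w,U,V)$ is an e-d scenario, and $\val{\phi}^{U,V}=U\cap[\phi]$ by the
induction of Lemma~\ref{lem:truth}. Indeed, only the $B$ case of that induction
used (wF) or (CB), and this case is now just Lemma~\ref{lem:range}. This proves
part 1.

With (D$_B$), we have $V\neq\emptyset$, as otherwise $Bp,B\lnot p\in w$ by
Lemma~\ref{lem:range}. This proves part 2.

With (wF), suppose that some $x\in U$ lies outside $\cl(V)$. Then its least
neighbourhood $[x^\Box]$ misses $V$, so $x^\Box\cup w^B$ is inconsistent. Hence
$[x^\Box]\subseteq[\lnot\chi]$ for some finite conjunction $\chi$ of members of
$w^B$, and $\Box\lnot\chi\in x$ by Lemma~\ref{lem:exist}. But
$V\subseteq[\chi]$, so $B\chi\in x$ by Lemma~\ref{lem:range}, and
$\Diamond\chi\in x$ by (wF). This contradiction shows that $(w,U,V)$ is dense, and
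proves part 3.
\end{proof}

\subsection{Confident belief}

\begin{proof}[Proof of Theorem~\ref{thm:cb}]
A set is nowhere dense iff every nonempty open set has a nonempty open subset
missing it. For the set $V\setminus A$ with $V$ open, it suffices to test open
subsets of $V$: any other open set either misses $V$ or can first be intersected
with $V$. Comparing with (\ref{large}), we see that $V\setminus A$ is nowhere
dense iff $A$ is large in $V$. So the almost-all semantics makes $B\phi$ true iff
$\val{\phi}^{U,V}$ is large in $V$. For $V=U$ this is the original semantics, and
the second claim is Theorem~\ref{thm:main}.

For the first claim, soundness follows from Lemma~\ref{lem:sound}, with $\cF$ the
family of subsets of $U$ that are large in $V$. This family contains every open
subset of $U$ that is dense in $U$, because $V\subseteq U$.

For completeness, extend a given consistent set to a point $w$ of the canonical
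model of $\EL+\textrm{(CB)}$, take $(w,U,V)$ as before, and repeat the induction
of Lemma~\ref{lem:truth}. By Lemmas~\ref{lem:int} and~\ref{lem:range}, the $B$
case amounts to
$$V\subseteq[\phi]\quad\textrm{iff}\quad V\subseteq[\Diamond\Box\phi].$$
If $V\subseteq[\phi]$, then
$V\subseteq\Int[\phi]\subseteq\cl(\Int[\phi])=[\Diamond\Box\phi]$, since $V$ is
open. Conversely, by (CB), a point of $V$ that contains $\Diamond\Box\phi$ also
contains $\Box\phi$, and hence $\phi$.
\end{proof}

\end{document}
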